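\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\Dfn}[1]{{\sf #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\def\hor{\operatorname{hor}}
\def\ver{\operatorname{ver}}

\begin{document}
\title{The diameter of the flip graph of $2$-triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In this article, we show that the flip graph on the $2$-triangulations of a
  convex $n$-gon, that is, on the maximal sets of edges without a $3$-crossing,
  has diameter $4n-o(n)$. Thus the upper bound of Nakamigawa is asymptotically
  sharp for $k=2$, as it is for ordinary triangulations by the theorem of
  Sleator, Tarjan and Thurston. The proof rests on a statistic on
  $0$-$1$-fillings of rectangles without chains of length three.
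\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Sets of diagonals of a convex polygon in which no $k+1$ mutually cross were first
studied by Vasilis Capoyleas and J\'anos Pach~\cite{CaP}. The maximal ones are
called $k$-triangulations. Jakob Jonsson~\cite{J} showed that they are
equinumerous with fans of $k$ Dyck paths. Christian Krattenthaler~\cite{K}
explained this by chains in fillings of polyominoes, and Martin Rubey and
Christian Stump~\cite{RS} did the same for the centrally symmetric case.

Beyond their number, one would like to understand how $k$-triangulations fit
together. Tomoki Nakamigawa~\cite{N} and Andreas Dress, Jack Koolen and Vincent
Moulton~\cite{DKM} showed that any two are connected by flips, each of which
replaces one edge by another. For $k=1$ one obtains the graph of the
associahedron. Daniel Sleator, Robert Tarjan and William Thurston~\cite{STT} used
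hyperbolic volume to prove that its diameter is $2n-10$ for large $n$.
Combinatorial proofs are due to Claire Mathieu and William Thurston~\cite{MT}
and, for all $n>12$, to Lionel Pournin~\cite{Po}.

For $k\ge2$, Nakamigawa gave an upper bound of about $2kn$, and Vincent
Pilaud~\cite{Pi} a lower bound of about $(k+\frac12)n$. The problem of finding
the diameter was taken up by Cesar Ceballos, Jean-Philippe Labb\'e and Christian
Stump~\cite{CLS}, and in \cite[Section~6.3]{Po} and~\cite{CeP}. To our knowledge,
its leading term has not been determined for any fixed $k\ge2$.

In this paper we determine it for $k=2$, where the bounds just mentioned are
about $\frac52n$ and $4n$. The upper one is correct. We use the stars of Vincent
Pilaud and Francisco Santos~\cite{PS}, and their description as pipes by Vincent
Pilaud and Michel Pocchiola~\cite{PP} and by Christian Stump~\cite{S}. As in
\cite{STT,MT}, the bound comes from a potential that a flip increases by at most
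one. However, our potential is not a sum of weights of stars, and it depends on
the path of flips under consideration. We do not settle the case $k\ge3$.

\section{$k$-triangulations and flips}

We label the vertices of a convex $n$-gon counterclockwise by $\mathbb Z_n$. An
\Dfn{edge} $uv$ joins any two vertices, and its \Dfn{length} is their cyclic
distance. A \Dfn{$k$-crossing} is a set of $k$ mutually crossing edges, and a
\Dfn{$k$-triangulation} is a maximal set of edges without a $(k+1)$-crossing. For
$n>2k$ it has $k(2n-2k-1)$ edges, among them all edges of length at most $k$. Two
$k$-triangulations differ by a \Dfn{flip} if they share all edges but one. Let
$\delta(n,k)$ be the diameter of the resulting graph. The following is known,
see \cite{N} and \cite[Section~2.3.2]{Pi}:

\begin{thm}\label{thm:known}
  For $n>4k^2(2k+1)$ we have
  $$(k+\tfrac12)n-O(k^2)\le\delta(n,k)\le2k(n-4k-1).$$
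\end{thm}

Our main result reads as follows:

\begin{thm}\label{thm:main}
  The flip graph on the $2$-triangulations of the $n$-gon has diameter
  $$\delta(n,2)=4n-O\Big(\frac{n\log\log n}{\log n}\Big).$$
\end{thm}

The two $2$-triangulations we use are explicit. Let $n$ be large, put
$K=\lfloor\log n/(20\log\log n)\rfloor$, and let $t$ be the largest multiple of
$K^{3K}$ not exceeding $n/K$. Put $t_1=-2t$ and $t_2=-t$. For $a=1,2$, the edges
$uv$ with $u+v\in\{t_a,t_a+1\}$ form a non-crossing \Dfn{zigzag}, which has $n-5$
edges of length at least three. Let $T_0$ consist of these two zigzags and all
edges of length at most two. It has $4n-10$ edges and no $3$-crossing, so it is a
$2$-triangulation. (Unions of zigzags were already used in
\cite[Lemma~5.5]{PS}.) In Section~\ref{sec:potential} we will prove the following
statement, which together with Theorem~\ref{thm:known} gives
Theorem~\ref{thm:main}:

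\begin{thm}\label{thm:pair}
  The distance between $T_0$ and its mirror image $-T_0$ is at least
  $4n-O(n/K)$.
\end{thm}

All implied constants are absolute.

\section{Stars in $2$-triangulations}

A \Dfn{star} consists of five vertices $v_0,\dots,v_4$ in cyclic order and the
five edges $v_iv_{i+2}$. A \Dfn{bisector} of the star joins some $v_i$ to a
vertex strictly between $v_{i+2}$ and $v_{i+3}$. We need the following facts from
\cite[Sections~3--5]{PS}:

\begin{thm}\label{thm:PS}
  A $2$-triangulation $T$ contains exactly $n-4$ stars, and no bisector of any of
  them. Two edges of $T$ of length at least two that are consecutive around a
  vertex belong to a unique star. In particular, an edge $e$ of length at least
  three belongs to two stars, one on each side. Any two stars of $T$ have a
  unique common bisector, and flipping $e$ replaces it by the common bisector of
  its two stars.
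\end{thm}

It turns out that all flips have the same shape:

\begin{lem}\label{lem:flip}
  Suppose that a flip replaces $e$ by $f$. For one of the two orientations of the
  polygon there are vertices
  $$u<u'<c\le d<v<v'<h\le g$$
  in cyclic order such that $e=u'v'$, $f=uv$, and the flip replaces the stars
  $S=\{g,u,u',c,v'\}$ and $F=\{h,u',d,v,v'\}$ by $S^*=\{g,u,u',c,v\}$ and
  $F^*=\{h,u,d,v,v'\}$.
\end{lem}
\begin{proof}
  Let $e=pq$, and let its stars be $S=(p,b,a,q,c)$ and $F=(q,a',b',p,c')$, in
  cyclic order. The edge $f$ crosses $e$, since a $3$-crossing of $T\cup\{f\}$
  contains both. Thus $f$ is one of $ab'$, $ba'$, $aa'$, $bb'$, $cc'$. If $cc'$
  were a common bisector, $ab'$ would be another one. If $aa'$ were one, then
  $ac$, $c'a'$, $pq$ would be a $3$-crossing. Reversing the orientation and
  interchanging $p$ and $q$ interchanges $a$ with $b$ and $a'$ with $b'$. So we
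  may assume $f=ab'$, whence $c'<a$ and $c<b'$. We rename
  $(a,q,a',b',p,c',b)$ as $(u,u',d,v,v',h,g)$.

  Suppose that $g<h$. If $c<d$, then $uv'$, $cg$, $dh$ is a $3$-crossing. If
  $d<c$, then $dg$ is a second common bisector. If $c=d$, the edge $dh$ is a
  bisector of $S$. Hence $h\le g$, and $c\le d$ follows by interchanging
  $(u,u',c,d)$ with $(v,v',h,g)$. Finally, all edges of $S^*$ and $F^*$ are
  present after the flip, and the other stars persist.
\end{proof}

We call these vertices the \Dfn{vertices of the flip}.

\section{Fillings of rectangles without chains of length three}
\label{sec:fillings}

Consider a $0$-$1$-filling $b$ of a rectangle, and let $|b|$ be the number of its
ones. In every box containing a zero we draw two lines, joining west to east and
north to south. In every box containing a one we draw two \Dfn{turns}, joining
west to south and north to east. We obtain \Dfn{pipes} of four kinds:
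\Dfn{horizontal} (from the west side to the east side), \Dfn{vertical} (north to
south), \Dfn{lower} (west to south) and \Dfn{upper} (north to east). Lower and
upper pipes are equinumerous, and we call them \Dfn{odd}. The filling is
\Dfn{reduced} if no two pipes cross twice. A \Dfn{chain} is a sequence of ones,
each south-east of the preceding one. Here and below, such directions are meant
strictly in both coordinates. Let $\omega$ be the length of a longest chain. The
first part of the following lemma is known, compare~\cite{JM}.

\begin{lem}\label{lem:rank}
  A reduced filling has exactly $\omega$ lower pipes. If a lower pipe has a
  single turn, there is no one south-west of this turn.
\end{lem}
\begin{proof}
  Let $H(i,j)$ count the lower pipes of the north-west $i\times j$ rectangle.
  Then $H(i-1,j)=H(i-1,j-1)+\alpha$ and $H(i,j-1)=H(i-1,j-1)+\alpha'$, where
  $\alpha=1$ if the pipe entering the box $(i,j)$ from the north started in the
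  west, $\alpha'=1$ if the pipe entering it from the west started in the north,
  and they are zero otherwise. If the box contains a one, then
  $H(i,j)=H(i-1,j-1)+1$. If not, then $H(i,j)=H(i-1,j-1)+\alpha+\alpha'$, and
  $\alpha\alpha'=0$, because the two pipes have not crossed before. This is the
  recursion for longest chains.

  Now take the rectangle extending south and west from the single turn. Removing
  its top row and its last column removes one lower pipe, and so decreases the
  length of a longest chain. Since only the one in the north-east corner was
  removed, no ones remain.
\end{proof}

From now on, all fillings are reduced and have $\omega\le2$, so that a pipe has
at most four turns. Let $\hor$ and $\ver$ be half the total number of turns of
the horizontal and of the vertical pipes, respectively.

A \Dfn{step} is a pair of such fillings that differ in a single box $e$. For any
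statistic, $\Delta$ denotes its value with a one in $e$ minus its value with a
zero in $e$. In the former filling, let $P$ be the pipe turning from north to
east in $e$, and $Q$ the other one. Deleting $e$ interchanges their tails. They
do not cross, since they would cross twice afterwards. Thus $P$ stays north-east
of $Q$, which leaves the following possibilities:
\begin{itemize}
\item Both pipes are horizontal. We call this an \Dfn{even row step}.
\item $P$ is horizontal and $Q$ is lower. Let them have $p$ and $q$ turns before
  $e$. The case $(p,q)=(1,2)$ contradicts the second part of
  Lemma~\ref{lem:rank} after the deletion. We speak of a \Dfn{single},
  \Dfn{long} or \Dfn{double row step} if $(p,q)$ is $(1,0)$, $(3,2)$ or $(3,0)$.
  We use the same names for the steps obtained by a rotation of $180^\circ$,
  which involve an upper pipe.
\item The transposes of row steps, called \Dfn{column steps}.
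\item Both pipes are lower, or both are upper: an \Dfn{odd step}.
\item $P$ is upper and $Q$ is lower: a \Dfn{mixed step}.
\end{itemize}
A row step has $\Delta\ver=\Delta\omega=0$. It has $\Delta\hor=2$ if it is double
and $\Delta\hor=1$ otherwise. An odd step changes none of the three statistics. A
mixed step has $\Delta\omega=1$, and $\Delta\hor,\Delta\ver\in\{0,-1\}$, because
no pipe has four turns when $\omega\le1$.

Double steps change $\ver-\hor$ by two. We now repair this by a bounded
correction. Suppose that there are two lower pipes, each with a single turn. By
Lemma~\ref{lem:rank} these turns form a chain $e_1,e_2$. Let $m$ be the box in
the row of $e_1$ and the column of $e_2$, and put
$$\varepsilon=[\text{there is a one north-west of $m$}]
-[\text{there is a one south-east of $m$}].$$
In all other cases put $\varepsilon=0$. Let $m'$ and $\varepsilon'$ be defined in
the same way for the filling rotated by $180^\circ$. Then
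$$D=\ver-\hor+\varepsilon+\varepsilon'$$
is invariant under this rotation, and changes sign under transposition.

An \Dfn{exchange} moves a single one, such that two pipes with at least two turns
each are replaced by two pipes of the same kinds and with the same numbers of
turns, while all other pipes persist.

\begin{prop}\label{prop:D}
  Every step has $|\Delta D|\le1$, and an even row step has $\Delta D=-1$. An
  exchange changes $D$ by at most two.
\end{prop}
\begin{proof}
  We follow what happens when $e$ is deleted. If there is a one above $e$ in its
  column, the deletion does not affect whether a given box has a one to its
  north-west. Likewise for the south-east, if there is a one below $e$ in its
  column or to its right in its row. This settles even steps. In an odd step with
  two lower pipes, $e$ is the second of three turns of $P$. So $\varepsilon'$ is
  unchanged, and $\varepsilon=0$ before the deletion.

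  By symmetry, it remains to treat mixed steps, and steps with $P$ horizontal and
  $Q$ lower. In the latter there is a one above $e$. Hence $\varepsilon'$
  decreases by $0$ or $1$, and it is unchanged if there is a one south-east of
  $e$.

  In a long step, $\varepsilon=0$ before and after, so $D$ increases by $0$ or
  $1$. In a single step, the first turn of $Q$ moves north. If this affects
  $\varepsilon$, then $e=e_1$ and $m$ moves north. In this case $\varepsilon$
  decreases by at most $2$ and does not increase, while $\varepsilon'$ is
  unchanged because of $e_2$. So $D$ changes by at most one.

  In a double step, let $P$ turn in $(i,j)$, $(i',j)$, $(i',j')$ and $e$, rows
  being numbered from the top. After the deletion, the first three of these are
  the turns of a lower pipe, so $\varepsilon=0$. We claim that $\varepsilon=1$
  before, so that $D$ increases by $0$ or $1$. Apply Lemma~\ref{lem:rank}, after
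  the deletion, to the rectangle extending south and west from $(i,j')$, with and
  without its top row and last column. We find that the other lower pipe has a
  single turn $e_1=(i_1,j_1)$, with $i_1>i$ and $j_1<j'$. Thus, before the
  deletion, $e_2=e$ and $m=(i_1,j')$. If $i_1<i'$, then either $e_1,(i',j),e$ or
  $(i,j),e_1,e$ is a chain. Hence $i_1\ge i'$. Now $(i,j)$ is north-west of $m$,
  whereas a one south-east of $m$ would extend the chain $(i,j),(i',j')$.

  In a mixed step with $\omega=1$, $D$ does not change. If $\omega=2$, then $e$
  belongs to every chain of length two. After a rotation, there is a one
  south-east of $e$, and hence none north-west of it. So $e$ is the first turn of
  both $P$ and $Q$. After the deletion we have $\varepsilon=\varepsilon'=0$. If
  $Q$ has three turns, then $\ver$ increases by one and $\varepsilon$ was $0$.
  Otherwise $\ver$ is unchanged and $\varepsilon$ was $0$ or $-1$: if $m$ is
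  defined, then $e=e_1$, and a one north-west of $m$ would form with $e_2$ a
  chain avoiding $e$. Thus $\ver+\varepsilon$ increases by $0$ or $1$. By
  transposition, so does $\hor-\varepsilon'$.

  Finally, an exchange fixes $\hor$, $\ver$, $e_1$, $e_2$, $m$ and $m'$. The new
  one cannot increase both $\varepsilon$ and $\varepsilon'$: it would lie
  north-west of $m$ and south-east of $m'$, and then $e_2$ was already south-east
  of $m'$. Similarly, because of $e_1$, removing the old one cannot increase
  both. So $D$ increases by at most two, and the same applies to the reverse
  exchange.
\end{proof}

For non-empty fillings we now define three variants of $\hor$:
$$\beta_{\rm row}=\hor+\omega-\tfrac12,\qquad
\beta_{\rm col}=|b|-\ver-\omega+\tfrac12,\qquad
\beta_{\rm bal}=\tfrac12(|b|-D).$$
On the empty filling they are zero. Each of them equals $\hor+O(1)$, and equals
$\hor+\frac12$ if $\omega=1$. An exchange changes each by at most one, and steps
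have the following effect:
\begin{equation}\label{eq:table}
  \begin{array}{l|ccc}
    &\Delta\beta_{\rm row}&\Delta\beta_{\rm col}&\Delta\beta_{\rm bal}\\\hline
    \text{even row step}&1&1&1\\
    \text{single or long row step}&1&1&[0,1]\\
    \text{double row step}&2&1&[0,1]\\
    \text{even column step}&0&0&0\\
    \text{single or long column step}&0&0&[0,1]\\
    \text{double column step}&0&-1&[0,1]\\
    \text{odd or mixed step}&[0,1]&[0,1]&[0,1]
  \end{array}
\end{equation}

We need one more statistic. In a square, each pipe visits exactly one box of the
diagonal running from south-west to north-east. Let $C$ be the number of pipes
that leave this box southwards and end on the east side. It equals the number of
pipes that leave it eastwards and end on the south side, so $C$ is invariant
under transposition.

\begin{lem}\label{lem:C}
  Steps and exchanges change $C$ by at most one, and not at all if both pipes end
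  on the same side. We have $\Delta C\in\{0,1\}$ for single and double steps, and
  for mixed steps with $\Delta\hor+\Delta\ver=-1$.
\end{lem}
\begin{proof}
  The two new pipes leave the diagonal at the same places as the two old ones,
  which gives the first claim. After the deletion in a single or double row step
  with a lower pipe, the horizontal pipe has no southward segment that it did not
  have before. In a mixed step with $\Delta C\ne0$, both pipes pass the diagonal
  before $e$. After the deletion, $\Delta C=-1$ would require the horizontal pipe
  to leave the diagonal southwards and the vertical one eastwards. But one of the
  two is straight.
\end{proof}

\section{Blocks and bands}

Fix a path $T_0,T_1,\dots,T_L=-T_0$, in which flip number $s$ leads from
$T_{s-1}$ to $T_s$. We may assume $L\le4n$.

Given $\ell$ and a residue class modulo $\ell$, cut the polygon between $x$ and
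$x+1$ and between $-x$ and $-x-1$, for all $0\le x<n/2-1$ in this class. We call
the resulting arcs \Dfn{blocks}, and write $u\sim v$ for vertices in the same
block. Put $\rho=4K\ell$. A flip is \Dfn{regular} if, for any two of its vertices
$u,v$ and each $w\in\{v,\pm t-v,\pm2t-v\}$, either $u\sim w$ or $u$ and $w$ have
distance greater than $\rho$.

\begin{lem}\label{lem:scale}
  There are $\ell=t/K^{3j}$, with $1\le j\le K$, and a residue class for which
  only $O(n/K)$ flips of the path are irregular.
\end{lem}
\begin{proof}
  Each flip gives $O(1)$ pairs $u,w$. The $K$ intervals $(\ell/K,4K\ell]$ are
  disjoint, so one of them contains the distance of only $O(n/K)$ pairs. For a
  random residue class, a pair at distance at most $\ell/K$ is separated with
  probability at most $1/K$.
\end{proof}

We fix such a choice. Note that $\rho<t$, and that the number $N$ of blocks is
$O(K^{3K+1})$, so that $N^3=O(n/K)$.

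The \Dfn{band} $YZ$ of two distinct blocks consists of the edges between them. We
regard it as a filling with rows $Y$ and columns $Z$, both in counterclockwise
order, so that $ZY$ is its transpose. Chains correspond to mutually crossing
edges, hence $\omega\le2$. By Theorem~\ref{thm:PS}, the edges of a star in the
band, if any, are the turns of one pipe. Moreover, a zero is the common bisector
of the two stars whose pipes cross there. Thus the filling is reduced.

A row step of $YZ$ is called a \Dfn{$Y$-step}. The two arcs between $Y$ and $Z$
are the \Dfn{gaps} of the band. The star of a lower pipe has all its remaining
vertices in the gap running counterclockwise from $Y$ to $Z$, the star of an
upper pipe in the other gap. We say that the pipe \Dfn{points} to this gap. If it
has a single turn, the two neighbouring edges of its star cross each other.

A star is \Dfn{thin} if three of its vertices lie in one block, its \Dfn{home}.
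The blocks of the other two vertices are its \Dfn{tips}. They may be equal to
each other or to the home. All other stars are \Dfn{fat}. A fat star has an odd
number of edges in some band, so there are only $O(N^2)$ of them. A thin star
with home $Y$ contributes one to $\hor(YZ)$ for each tip $Z\ne Y$. When $Y$ is
given, we order the other blocks counterclockwise, starting after $Y$.

\begin{lem}\label{lem:kinds}
  A regular flip replacing $e$ by $f$ is of one of three kinds.
  \begin{enumerate}
  \item[(a)] Homes and tips are unchanged, and the flip either takes place inside
    a block or is an exchange in a band.
  \item[(b)] It is a \Dfn{move at $Y$ from $Z$ to $X$}, where $Z\ne X$: the edge
    $e$ joins $Y$ to $Z$, the edge $f$ joins $Y$ to $X$, and the only change of
    homes and tips is that tips $Z,H$ at the home $Y$ become $X,G$. Either $H=G$,
    or $Z,H,G,X$ differ from $Y$ and are weakly monotone. The steps are
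    $Y$-steps. If $Z$ or $X$ is $Y$, there is only one step, and it is even.
    Otherwise, an odd pipe through $e$ points to the gap containing $X$, and an
    odd pipe through $f$ to the gap containing $Z$.
  \item[(c)] Homes and tips are unchanged, and there are steps in two bands,
    neither long nor double. If a step is single, there are two crossing edges
    from the blocks of its band to vertices of the flip in the gap to which its
    odd pipe points. If a step is mixed and involves a pipe with three turns, the
    other step is between the empty filling and a filling with $|b|=1$.
  \end{enumerate}
\end{lem}
\begin{proof}
  We use the notation of Lemma~\ref{lem:flip}. Since the flip can be reversed, it
  suffices to discuss the step at $e$. If $u\sim u'$ and $v\sim v'$, or $u\sim
  v'$ and $u'\sim v$, the two new stars are distributed over the blocks like the
  two old ones. Each has at least two edges in the band of $e$, unless $e$ lies
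  inside a block. This is~(a).

  Next, let $u,u'\in Y$ and $v\not\sim v'$; the case $v\sim v'$, $u\not\sim u'$
  is symmetric. Then $F^*$ is distributed like $F$. If $c$ or $g$ lies in $Y$,
  then $S$ and $S^*$ are thin, and we have a move with $H=G$. Here $F$ contains
  the edge $u'v$, and $F$ is thin with home $Y$ if $v\in Y$. This gives~(b). If
  $c,g\notin Y$, then $S$ and $S^*$ are fat, and $S$ has the edges $uv'$ and $e$
  in the band. If it has a third one, then $F$ has only $e$, because $d\notin Y$,
  and the step is odd. Otherwise it is even or single, and in the latter case
  $uc$ and $u'v$ are the edges required in~(c).

  Finally, let $u\not\sim u'$ and $v\not\sim v'$. If $u'\sim v$, then $F$ and
  $S^*$ are thin, with tips given by $v',h$ and by $u,g$, while $S$ and $F^*$ are
  fat. As $S$ contains $v'u$, we have~(b). The case $v'\sim u$ is symmetric.
  Otherwise all four stars are fat. The edges of $S$ in the band form an initial
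  part of $e,u'g,gc$, and those of $F$ an initial part of $e,v'd,dh$. Since $c\le
  d$ and $h\le g$, if one part has length two, the other has length one. Thus the
  odd pipe of a single step has a single turn, and its neighbouring edges are as
  required. If one part has length three, then $c\sim u'$ and $h\sim v'$, so both
  pipes through $f$ have a single turn. Hence inserting $f$ increases $\omega$.
  But all edges in the band of $f$ cross the remaining edges in the band of $e$,
  so this $\omega$ is at most one. The band of $f$ was therefore empty.
\end{proof}

\section{Zigzags along a path of flips}

A block $Y$ is \Dfn{inner} if it has distance at least $3t$ from $0$ and from
$n/2$. Then $Y_a=t_a-Y$ is a block too, and $Y_1<Y_2<-Y$. The blocks $X<-Y$ are
\Dfn{early} for $Y$, the others \Dfn{late}. For blocks $Y$ that are not inner we
make this distinction arbitrarily.

Reversing the path and reflecting the polygon by $v\mapsto-v$ gives another path
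from $T_0$ to $-T_0$, and interchanges early and late. (It does not matter how
$-Y$ itself is counted.) Every notion below therefore has a \Dfn{dual}, marked by
the prefix `co', which refers to the zigzags of $-T_0$.

Let $\sigma(YY_a)$ be the first time $s$ at which the band $YY_a$ of $T_s$ is
empty. A \Dfn{guard} of this band is a band $Y^-Y^-_a$ with larger $\sigma$,
where $Y^-$ is inner and one of the $K$ blocks preceding $Y$. It lies in the gap
from $Y_a$ to $Y$, and we say that it makes $Y$ an \Dfn{owner} of $YY_a$. Since
$(Y_a)_a=Y$, a guard in the other gap makes $Y_a$ an owner.

\begin{lem}\label{lem:guard}
  Suppose that $YY_a$ has a guard in one of its gaps, and that flip
  $s\le\sigma(YY_a)$ is regular and has a vertex in $Y\cup Y_a$. Then neither
  $T_{s-1}$ nor $T_s$ has two crossing edges from $Y\cup Y_a$ to blocks in this
  gap that contain vertices of the flip.
\end{lem}
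\begin{proof}
  By regularity, such blocks are not among the $K$ neighbours of $Y$ or of $Y_a$
  on either side. So both edges would cross every edge of the guard, which is not
  yet empty.
\end{proof}

An inner block $Y$ is \Dfn{closed} if there is a time
$\tau\ge\sigma(YY_1),\sigma(YY_2)$ at which no edge longer than $\rho$ joins $Y$
to a late block. A regular flip $s\le\sigma(YY_a)$ is a \Dfn{heavy move} at $Y$
if it is a move from $Y_a$ to a block $X<Y_a$ whose step in $YX$ is double. We
call $Y$ \Dfn{bad} if there is a heavy move at $Y$, but $Y$ is not closed.

\begin{lem}\label{lem:bad}
  Among $K$ consecutive inner blocks, at most three are bad.
\end{lem}
\begin{proof}
  After a heavy move, two crossing edges join $Y$ to $X$. Let $Y^+$ be one of the
  $K$ blocks following $Y$. By regularity, both edges cross all possible edges of
  $Y^+Y^+_2$, and all edges longer than $\rho$ from $Y^+$ to late blocks. So none
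  of these is present. If $X<Y_1$, the same holds for $Y^+Y^+_1$, and $Y^+$ is
  closed.

  Otherwise $a=2$ and $X\ge Y_1$. Then $Y^-Y^-_1$ is empty at this time, for each
  of the $K$ blocks $Y^-$ preceding $Y$. For $X>Y_1$ this follows from the same
  two edges. For $X=Y_1$ we use the two edges neighbouring the odd pipe of the
  double step, which has a single turn and points to the gap containing $Y_2$.

  Suppose that there are four bad blocks. Then the heavy moves at the first three
  of them, $U,V,W$ in counterclockwise order, are of the second sort. Let them
  happen at times $s_U,s_V,s_W$. As $WW_2$ is empty at time $s_U$, we have
  $s_W\le s_U$. As $VV_1$ is empty at time $s_W$, the time $\tau=s_U$ shows that
  $V$ is closed, a contradiction.
\end{proof}

Consider the bands $YY_a$ with both blocks inner. For fixed $a$ their times
$\sigma$ are distinct, so among $K$ consecutive ones at most one has no guard.
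For each of the others we choose a guard, and thereby one owner. We \Dfn{select}
the band unless its owner is bad. By Lemma~\ref{lem:bad}, the number of selected
bands is
\begin{equation}\label{eq:selected}
  \big(1-O(1/K)\big)\,n/\ell.
\end{equation}
A selected band is \Dfn{active} for the flips $s\le\sigma$. Dually, a coselected
band is \Dfn{coactive} after the last time at which it is empty. A band that is
neither active nor coactive is \Dfn{ordinary}.

\section{A potential for $2$-triangulations}\label{sec:potential}

In this section we prove Theorem~\ref{thm:pair}. The idea is as follows. There
are about $2n$ tips, which are early in $T_0$ and late in $-T_0$. This accounts
for $2n$ flips. In addition, each of the four zigzags accounts for $n/2$ flips
through the statistic $C$. The difficulty is that a move may change two tips at
once. We therefore count part of the weight of a tip through the statistics of
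Section~\ref{sec:fillings}, and let the guards decide which part.

For each closed block fix a time $\tau$ as in the definition, and for each
coclosed block a dual time $\tau'$. Otherwise put $\tau=0$ and $\tau'=L$,
respectively. For a coclosed block the bands $YY_a$ are empty at time $\tau'$, so
that always $\sigma(YY_a)\le\tau'$.

The following definitions refer to a fixed flip $s$. For $X\ne Y$ let
$$\varphi_Y(X)=
\begin{cases}
  [s>\tau']&\text{if $X$ is early for $Y$,}\\
  [s>\tau]&\text{if $X$ is late for $Y$,}
\end{cases}$$
where $\tau$ and $\tau'$ belong to $Y$. The block $Y$ is \Dfn{sealed} if
$s\le\min(\tau,\tau')$, and \Dfn{cosealed} if $s>\max(\tau,\tau')$. Thus a block
of an active band is sealed if and only if it is closed, and it is never
cosealed. We say that $X$ is \Dfn{exposed} for $Y$ if $Y$ is not closed and owns
an active band $YY_a$ with $X\le Y_a$. Put $r_Y(Y)=\frac12$, and for $X\ne Y$
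$$r_Y(X)=
\begin{cases}
  -1&\text{if $Y$ is sealed or $X$ is exposed for $Y$,}\\
  1&\text{if $Y$ is cosealed or $X$ is coexposed for $Y$,}\\
  0&\text{otherwise.}
\end{cases}$$
These cases are disjoint, and $\chi_Y(X)=\varphi_Y(X)-r_Y(X)$ is $0$ or $1$. We
now give every band $b=YZ$ a weight $B(b)$, which is zero if $b$ is empty.
\begin{enumerate}
\item If $b$ is ordinary and $\chi_Y(Z)=\chi_Z(Y)=\chi$, then
  $B=\chi\cdot(|b|-1)+\frac12$.
\item If $b$ is ordinary, $\chi_Y(Z)=1$ and $\chi_Z(Y)=0$, then $B=\beta_{\rm
    row}$ if $Z$ is exposed for $Y$. Failing this, $B=\beta_{\rm col}$ if $Y$ is
  coexposed for $Z$. Failing this too, $B=\beta_{\rm bal}$.
\item If $b$ is active, let $\lambda_Y=\frac12$ if $Y$ is sealed and
  $\lambda_Y=\chi_Y(Z)$ otherwise, and similarly for $\lambda_Z$. Let
  $\mu=\frac12$ if $Y$ or $Z$ is sealed and $\mu=1$ otherwise. Then
  $$B=\lambda_Y\hor+\lambda_Z\ver
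  +(\lambda_Y+\lambda_Z+\mu-\tfrac12)\,\omega-\mu C.$$
  Note that $\lambda_Y\ge\mu$ unless $\lambda_Y=0$, in which case $Z$ is the
  owner.
\item If $b$ is coactive, $B$ is $|b|$ minus the dual of the expression in (3).
\end{enumerate}
The \Dfn{potential} of a $2$-triangulation $T$ for flip $s$ is
$$\Psi_s(T)=\sum_{b}B(b)+\sum r_Y(X),$$
where the first sum runs over unordered pairs of distinct blocks, and the second
over both tips $X$ of all thin stars, $Y$ being the home.

\begin{prop}\label{prop:one}
  If flip $s$ is regular, then $\Psi_s(T_s)-\Psi_s(T_{s-1})\le1$.
\end{prop}
\begin{proof}
  We go through the kinds in Lemma~\ref{lem:kinds}. For kind (a), the claim
  follows from Proposition~\ref{prop:D} and Lemma~\ref{lem:C}.

  For kind (c), the potential changes by $\Delta B$ of the step at $f$ minus
  $\Delta B$ of the step at $e$. In ordinary bands we have $\Delta B\in[0,1]$
  by~\eqref{eq:table}. In an active band, this is clear for even and odd steps. A
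  single $Y$-step has $\Delta B=\lambda_Y-\mu\Delta C\le1$. This is negative only
  if $\lambda_Y=0$ and the odd pipe is lower. But then it points to the guard,
  contradicting Lemmas~\ref{lem:kinds}(c) and~\ref{lem:guard}.

  Now consider a mixed step in an active band. The pipe pointing to the guard has
  three turns, by Lemma~\ref{lem:guard}. The other step of the flip is thus a
  mixed step with $|b|=1$. For the same reason its band is ordinary, and it has
  $\Delta B=\frac12$. So it suffices that $\Delta B\in[-\frac12,\frac32]$ in the
  active band. If $\Delta\hor=\Delta\ver=-1$, then $\Delta B=\mu(1-\Delta
  C)-\frac12$ with $|\Delta C|\le1$. Otherwise we must add $\lambda_Y$ or
  $\lambda_Z$, but $\Delta C\in\{0,1\}$ by Lemma~\ref{lem:C}. In both cases the
  bound holds. Coactive bands are dual.

  It remains to consider a move at $Y$ from $Z$ to $X$. We claim that
  $r_Y(H)=r_Y(G)$. Otherwise, up to duality, $Y$ owns an active band $YY_a$ with
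  $\min(H,G)\le Y_a<\max(H,G)$. Then one of the two thin stars has both tips
  beyond $Y_a$. It has two crossing edges from $Y$ to these tips, contradicting
  Lemma~\ref{lem:guard}.

  For $V\in\{Z,X\}$ define the \Dfn{level} $\Lambda(V)=\Delta B(YV)+r_Y(V)$,
  where $\Lambda(Y)=\frac12$. By the claim, the potential changes by
  $\Lambda(X)-\Lambda(Z)$. We distinguish two cases.

  Case 1: $Y$ is sealed; the cosealed case is dual. In an ordinary band, $B$ is
  given by (1) with $\chi=1$, or is $\beta_{\rm col}$ or $\beta_{\rm bal}$ with
  rows $Y$. In an active band, $\Delta B=\frac12(\Delta\hor-\Delta C)$. No band
  at $Y$ is coactive. Hence $\Delta B\in[0,1]$, and $\Delta B\ge\frac12$ for even
  steps. So the levels of blocks other than $Y$ lie in $[-1,0]$, and if $X=Y$
  then $\Lambda(Z)\ge-\frac12$. This gives the bound.

  Case 2: $Y$ is neither sealed nor cosealed. If $YV$ is ordinary, then
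  \eqref{eq:table} shows that $\Lambda(V)\in[0,1]$. Moreover,
  $\Lambda(V)=\varphi_Y(V)$ if $\omega(YV)=1$, or if $V$ is exposed and the step
  is not double. If $YV$ is active, then $r_Y(V)=-\lambda_Y$, and
  $$\Lambda(V)=\lambda_Y(\Delta\hor-1)-\mu\Delta C\in[-1,1]$$
  by Lemma~\ref{lem:C}. Here $\Delta C=0$ unless the step involves a lower pipe.
  Dually, $\Lambda(V)\in[0,2]$ if $YV$ is coactive. We are done unless
  $\Lambda(Z)<0$ or $\Lambda(X)>1$, and by duality we assume the former. It
  suffices to show $\Lambda(X)=0$.

  The band $YZ$ is active and its step involves a lower pipe. So $X\ne Y$ and
  $X<Z$. In particular, $X$ is early, $\varphi_Y(X)=0$, and $YX$ is not coactive.
  An odd pipe through $f$ is upper, so $\Delta C=0$ if $YX$ is active. Suppose
  that $X$ is exposed. Then $Y$ owns a selected band and is not closed. As $Y$ is
  not bad, the move is not heavy. So the step in $YX$ is not double, and
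  $\Lambda(X)=0$. If $X$ is not exposed, the owner of $YZ$ is $Z$, and $X$ lies
  in the gap of the guard. Lemma~\ref{lem:guard} gives $\omega(YX)=1$, and again
  $\Lambda(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
  An irregular flip changes $\Psi_s$ by $O(1)$. Thus Lemma~\ref{lem:scale} and
  Proposition~\ref{prop:one} give
  \begin{equation}\label{eq:sum}
    \sum_{s=1}^L\big(\Psi_s(T_s)-\Psi_s(T_{s-1})\big)\le L+O(n/K).
  \end{equation}

  We have to compare the potentials for different $s$. An ordinary band has
  weight $\chi_Y(Z)\hor+\chi_Z(Y)\ver+O(1)$, and there are only $O(N^2)$ bands
  and fat stars. Therefore
  \begin{equation}\label{eq:tips}
    \Psi_s(T)=\sum\varphi^*_Y(X)-\sum_{\text{active}}\mu C
    +\sum_{\text{coactive}}\mu C'+O(N^2).
  \end{equation}
  Here the first sum runs over all tips, and $C'$ is the dual of $C$. We have
  $\varphi^*_Y(X)=\varphi_Y(X)$ with three exceptions: it is $\frac12$ for $X=Y$,
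  it is $-\frac12$ if $YX$ is active and $Y$ is closed, and it is $\frac32$ if
  $YX$ is coactive and $Y$ is coclosed.

  The functions $\Psi_s$ and $\Psi_{s+1}$ differ only for $O(N)$ values of $s$.
  If a band ceases to be active or becomes coactive, it is empty in $T_s$, and
  contributes nothing to the sums in \eqref{eq:tips}. If $s$ is the time $\tau$
  of a closed block $Y$, then $\varphi_Y$ changes on late blocks. But every late
  tip in $T_s$ is then joined to $Y$ by an edge of length at most $\rho$. The
  same holds dually for $\tau'$. Such an edge, joining an inner block to another
  block, is one of $O(N)$ edges of $T_0$ or was created by an irregular flip. It
  is counted a bounded number of times, since it meets two blocks and lies in at
  most two stars. Hence
  $$\sum_{s=1}^{L-1}\big|\Psi_{s+1}(T_s)-\Psi_s(T_s)\big|=O(N^3+n/K)=O(n/K),$$
  and \eqref{eq:sum} yields $L\ge\Psi_L(T_L)-\Psi_1(T_0)-O(n/K)$.

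  For every vertex $y$ of an inner block, $T_0$ contains the star
  $$\{y-1,\ y,\ y+1,\ t_1-y+1,\ t_2-y\}.$$
  So all but $O(n/K)$ stars of $T_0$ are thin with an inner home $Y$ and the
  early tips $Y_1$ and $Y_2$. Every selected band has $\hor=\ver=C=\ell-1$ in
  $T_0$. Its term $-\mu C$ and its tips together contribute at most $-\ell+O(1)$
  to \eqref{eq:tips}, whether $\mu$ is $1$ or $\frac12$. By \eqref{eq:selected}
  we obtain
  $$\Psi_1(T_0)\le-n+O(n/K).$$
  Dually, $T_L$ has $2n-O(n/K)$ late tips, and the coselected bands contribute at
  least another $n-O(n/K)$. Thus $\Psi_L(T_L)\ge3n-O(n/K)$, and
  $L\ge4n-O(n/K)$.
\end{proof}

\begin{rmk}
  The assumption $k=2$ is used in an essential way in Lemma~\ref{lem:flip}, in
  Proposition~\ref{prop:D}, and in Lemma~\ref{lem:guard}, where one surviving
  edge of a zigzag excludes two crossing edges. We do not know whether
  $\delta(n,k)=2kn-o(n)$ for $k\ge3$, nor whether $\delta(n,2)$ equals
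  Nakamigawa's bound $4n-36$ for large $n$.
\end{rmk}

\end{document}
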